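# UNIFORM ASYMPTOTIC THEORY OF LEAST SQUARES ESTIMATORS NEAR A UNIT ROOT UNDER FRACTIONAL DEPENDENCE

Claude

*Autonomous unpublished manuscript*

We study least squares estimation in a first-order autoregression driven by fractional noise with Hurst index $H\in(0,1)$. The root $\beta_n$ may tend to one at any rate and from either side. We show that a single functional of a fractional Ornstein–Uhlenbeck process approximates the law of the estimator in Kolmogorov distance over this whole range. This removes the assumption of Buchmann and Chan that $n(1-\beta_n)$ has a finite limit. The main step is a complete limit theory for mildly stationary roots, which shows a phase transition when $H>1/2$. As $1-\beta_n$ decreases through the order $n^{-1/(4H-1)}$ for $H<3/4$, or $n^{-1/2}$ for $H>3/4$, a normal or Rosenblatt limit gives way to a chi-square limit with rate $n$. For ARFIMA noise, the results on the estimator require only a finite variance.

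## 1. Introduction

Let the observations $X_0,\dots,X_n$ satisfy

$$X_t=\beta_nX_{t-1}+\varepsilon_t,\qquad t=1,\dots,n, \tag{1.1}$$

where the dependence of $X_t$ on $n$ is suppressed. The least squares estimator and its self-normalized error are

$$\hat b_n=\frac1{S_n}\sum_{t=1}^nX_{t-1}X_t,\qquad \hat\tau_n=S_n^{1/2}(\hat b_n-\beta_n),\qquad\text{where } S_n=\sum_{t=0}^{n-1}X_t^2 .$$

For short-memory noise, their behavior near the unit root is well understood. Chan and Wei [7] and Phillips [22] treated $\beta_n=1-\gamma/n$. Giraitis and Phillips [10, 11] and Phillips and Magdalinos [23, 24] treated roots farther from one and obtained normal limits on the stationary side. Uniformly valid inference was developed by Mikusheva [20] and by Magdalinos and Petrova [19].

The basic result for strongly dependent noise is Theorem 2.1 of Buchmann and Chan [4]. For a process $Z$ on $[0,1]$, write

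$$Z_{\gamma,t}=Z_t-\gamma\int_0^te^{-\gamma(t-s)}Z_s\,ds,\qquad \Theta(Z)=\Big(\big(\textstyle\int_0^1Z_s^2ds\big)^{-1/2},\ \big(\int_0^1Z_s^2ds\big)^{-1}\Big).$$

**THEOREM 1.1** (Buchmann and Chan). *Suppose that*

(D1) $\quad Z^{(n)}=a_n^{-1}\sum_{t\le n\cdot}\varepsilon_t\xrightarrow{d}Z$ *in the Skorokhod space,*

*where $Z$ almost surely does not vanish identically on $[0,1)$. Let $X_0=o_P(a_n)$ and $n(1-\beta_n)\to\gamma\in\mathbb R$. Put $F=\frac12Z_{\gamma,1}^2+\gamma\int_0^1Z_{\gamma,s}^2ds$.*

(i) *If $a_n^2/n\to\infty$ and $\sum_{t\le n}\varepsilon_t^2=o_P(a_n^2)$, then $(a_n^{-1}n^{1/2}\hat\tau_n,\ n(\hat b_n-\beta_n))\xrightarrow{d}F\,\Theta(Z_\gamma)$.*

(ii) *If $a_n^2/n\to1$ and $n^{-1}\sum_{t\le n}\varepsilon_t^2\to\sigma^2$ in probability, then $(\hat\tau_n,\ n(\hat b_n-\beta_n))\xrightarrow{d}(F-\sigma^2/2)\Theta(Z_\gamma)$.*

(iii) *If $a_n^2/n\to0$ and $n^{-1}\sum_{t\le n}\varepsilon_t^2\to\sigma^2$ in probability, then $(a_nn^{-1/2}\hat\tau_n,\ a_n^2(\hat b_n-\beta_n))\xrightarrow{d}-(\sigma^2/2)\Theta(Z_\gamma)$.*

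The same regime was later studied for higher-order models in [6], and for fractional Gaussian noise by Wang, Xiao and Yu [27]. Buchmann and Chan [5] examined the limiting functionals as $|\gamma|\to\infty$, that is, after $n$ has been sent to infinity. Hu, Nualart and Zhou [13] give related results in continuous time.

On the explosive side, Cauchy limits were obtained by Magdalinos [18] under long memory and by Lui, Xiao and Yu [17] under antipersistence. The recent article [26] unifies these results and shows that the Cauchy limit can fail for antipersistent noise near the local-to-unity range.

On the stationary side, Hosking [12] found the limit laws of sample autocorrelations of a fixed long-memory process. Duffy and Kasparis [9] and Kasparis [16] study additive functionals of mildly integrated processes, the latter with fractional noise. To our knowledge, the limit law of $\hat b_n$ under fractional noise has not been determined when $\beta_n\to1$ and $n(1-\beta_n)\to\infty$. Nor is an approximation known that is uniform across the regimes.

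This paper supplies both. The law in the mildly stationary range cannot be read off from the theory for fixed $\beta$ or from iterated limits. The first discards the contribution of the last observation. The second, for $H>1/2$, discards the sum of squared increments. The balance between these two terms produces the phase transition.

Section 2 states the results, Section 3 proves them, and Section 4 concludes.

## 2. Main results

### 2.1. A uniform approximation

Throughout, $\xi=(\xi_t)_{t\in\mathbb Z}$ is i.i.d. with mean zero and variance one, and $B$ is the backshift operator.

**DEFINITION 2.1.** Let $H\in(0,1)$. We write $\varepsilon\in\mathrm{FN}(H)$ if $\varepsilon_t=\sum_{j\in\mathbb Z}\psi_j\xi_{t-j}$ with $\sigma^2=\sum_j\psi_j^2<\infty$, if its spectral density has the form

$$f(\lambda)=(2\pi)^{-1}|\lambda|^{1-2H}g(\lambda),\qquad|\lambda|\le\pi,$$

with $g$ bounded, continuous at zero and $g(0)>0$, and if at least one of the following holds:

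(M2) $\ \varepsilon_t=(I-B)^{1/2-H}\sum_{l\ge0}\alpha_l\xi_{t-l}$ with $\sum_l l^{1/4}|\alpha_l|<\infty$;

(M4) $\ E\xi_0^4<\infty$.

Fractional Gaussian noise satisfies (M4). Causal ARFIMA processes with finite variance satisfy (M2). So do all the sequences in Proposition 2.1 of [4], by the Cauchy–Schwarz inequality on dyadic blocks. Under (M2), the condition on $f$ reduces to $\sum_l\alpha_l\ne0$.

Set

$$w=\frac{\Gamma(2H+1)}2,\qquad v=\frac{g(0)}{2\sin\pi H},\qquad L=(v/w)^{1/2}.$$

For $0<\beta<1$, let $V(\beta)$ and $\rho(\beta)$ be the variance and the lag-one autocorrelation of the stationary process $Y_t=\sum_{j\ge0}\beta^j\varepsilon_{t-j}$. Define

$$L(\beta)^2=\frac{V(\beta)|\log\beta|^{2H}}{w},\qquad s(\beta)=\frac{2w\,(\beta-\rho(\beta)-\log\beta)}{|\log\beta|^{2H}} .$$

For $\beta\ge1$, put $L(\beta)=L$ and $s(\beta)=\sigma^2/L^2$. Both functions are continuous at one; see (3.3) below.

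Given positive numbers $\beta_n\to1$, write

$$\gamma_n=-n\log\beta_n,\qquad k_n=1/|\log\beta_n|\in(0,\infty],\qquad\kappa_n=n^{1-2H}s(\beta_n).$$

Our standing assumptions are

$$\varepsilon\in\mathrm{FN}(H),\qquad\beta_n\to1,\qquad X_0=o_P\big((n\wedge k_n)^H\big). \tag{2.1}$$

Let $B^H$ be a standard fractional Brownian motion, and put

$$I_\gamma=\int_0^1(B^H_{\gamma,t})^2dt,\qquad J_\gamma=(B^H_{\gamma,1})^2,\qquad F_n=\tfrac12J_{\gamma_n}+\gamma_nI_{\gamma_n}-\tfrac12\kappa_n .$$

For random variables or vectors, $d_K$ denotes the supremum distance between their distribution functions.

**THEOREM 2.1.** *Assume* (2.1).

(i) *With no further condition on $\beta_n$,*

$$d_K\big(n(\hat b_n-\beta_n),\ F_n/I_{\gamma_n}\big)\to0 .$$

(ii) *If* (M4) *holds, or if $\limsup_n\gamma_n<\infty$, then*

$$d_K\Big(\big(n^{1/2-H}\hat\tau_n,\ n(\hat b_n-\beta_n)\big),\ \big(L(\beta_n)F_nI_{\gamma_n}^{-1/2},\ F_nI_{\gamma_n}^{-1}\big)\Big)\to0 .$$

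**REMARK 2.1.** (i) Let $X_0=0$. Since the sequence $\beta_n$ is arbitrary, the convergence is uniform over $|\beta-1|\le\delta_n$ for every sequence $\delta_n\to0$.

(ii) If $\gamma_n\to\gamma\in\mathbb R$, we recover the three parts of Theorem 1.1 for $Z=LB^H$. They correspond to $\kappa_n\to0$, $\kappa_n\to\sigma^2/L^2$ and $\kappa_n\to\infty$.

For $H<1/2$, a functional limit theorem for fractional noise calls for moments of order $1/H$ (Johansen and Nielsen [15]). Condition (D1) can therefore fail under (M2). We avoid it through the following elementary extension of Theorem 1.1, which applies to arbitrary noise.

**PROPOSITION 2.1.** *Theorem* 1.1 *remains true if* (D1) *is replaced by the weaker condition*

(D1\*) $\quad(Z^{(n)},Z^{(n)}_1)\xrightarrow{d}(Z,Z_1)$ *in $L^2[0,1]\times\mathbb R$.*

*Every $\varepsilon\in\mathrm{FN}(H)$ satisfies* (D1\*) *with $a_n=n^H$ and $Z=LB^H$.*

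### 2.2. Limit distributions outside the local-to-unity range

For $H\le3/4$, let $R_H$ be standard normal. For $H>3/4$, let $R_H$ be the standardized Rosenblatt variable, given by the double Wiener–Itô integral

$$R_H=\Big(\frac{(4H-3)(2H-1)}2\Big)^{1/2}\int_0^1\!\!\int_0^1|s-t|^{2H-2}\,dW_s\,dW_t .$$

Let $N$ be standard normal and independent of $R_H$. For $\gamma>1$, define $\omega(\gamma)$ and $c_H>0$ as follows.

| | $\omega(\gamma)$ | $c_H^2$ |
|---|---|---|
| $H<3/4$ | $c_H\gamma^{-1/2}$ | $\frac4\pi\sin^2(\pi H)\,\Gamma(\frac32-2H)\,\Gamma(\frac12+2H)$ |
| $H=3/4$ | $c_H(\gamma^{-1}\log\gamma)^{1/2}$ | $4/\pi$ |
| $H>3/4$ | $c_H\gamma^{2H-2}$ | $2/\{(4H-3)(2H-1)\Gamma(2H-1)^2\}$ |

**THEOREM 2.2.** *Assume* (2.1) *and $\gamma_n\to\infty$. Put $\rho_n=\rho(\beta_n)$ and $q_n=2n(1-\rho_n)\omega(\gamma_n)$.*

(i) *We have $1-\rho_n\sim\sigma^2/(2vk_n^{2H})$. If $q_n/(1+q_n)\to\theta\in[0,1]$, then*

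$$\frac{2n(\hat b_n-\rho_n)}{1+q_n}\xrightarrow{d}(1-\theta)N^2+\theta R_H .$$

(ii) *Under* (M4), *and jointly with the convergence in* (i),

$$\frac{2}{\omega(\gamma_n)(2-\beta_n-\rho_n)}\Big(\frac{\hat\tau_n}{\sqrt{nV(\beta_n)}}-(\rho_n-\beta_n)\Big)\xrightarrow{d}R_H .$$

To locate the transition, define

$$k_n^*=\begin{cases}n^{1/(4H-1)},&1/2<H<3/4,\\ (n\log n)^{1/2},&H=3/4,\\ n^{1/2},&3/4<H<1.\end{cases}$$

**COROLLARY 2.1.** *Assume* (2.1) *and $\gamma_n\to\infty$.*

(i) *If $H\le1/2$, or if $H>1/2$ and $k_n/k_n^*\to0$, then*

$$\frac{2vk_n^{2H}}{\sigma^2\omega(\gamma_n)}(\hat b_n-\rho_n)\xrightarrow{d}R_H .$$

(ii) *If $H>1/2$ and $k_n/k_n^*$ has a limit in $(0,\infty)$, then $q_n\to q\in(0,\infty)$ and $n(\hat b_n-\rho_n)\xrightarrow{d}\frac12(N^2+qR_H)$.*

(iii) *If $H>1/2$ and $k_n/k_n^*\to\infty$, then $n(\hat b_n-\rho_n)\xrightarrow{d}\frac12N^2$.*

PROOF. By Theorem 2.2, $q_n\sim(\sigma^2/v)\,nk_n^{-2H}\omega(n/k_n)$. This is a constant multiple of

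$$(n/k_n^{4H-1})^{1/2},\qquad (n\log(n/k_n))^{1/2}/k_n,\qquad (n/k_n^2)^{2H-1}$$

for $H<3/4$, $H=3/4$ and $H>3/4$, respectively. Since $k_n=o(n)$, the three parts correspond to $q_n\to\infty$, $q_n\to q$ and $q_n\to0$. □

**REMARK 2.2.** For $H=1/2$, part (i) gives the normal limit of [23, 24], and a centering other than $\beta_n$ already appears in [24]. Parts (ii) and (iii) have no short-memory counterpart. For example, let $H=0.6$ and $\beta_n=1-n^{-a}$. The limit is normal for $0<a<5/7$ and a multiple of $\chi^2_1$ for $5/7<a<1$.

We can also determine exactly how far the approximation in Theorem 1.1(i) extends.

**COROLLARY 2.2.** *Assume* (2.1) *and $H>1/2$. Then*

$$d_K\Big(n(\hat b_n-\beta_n),\ \gamma_n+\frac{J_{\gamma_n}}{2I_{\gamma_n}}\Big)\to0\quad\text{if and only if}\quad\max(\gamma_n,0)=o\big(n^{1-1/(2H)}\big).$$

The proof of Theorem 2.1 also needs the explosive side. In view of [17, 18, 26], we claim no novelty for the next result. We prove it because it is needed in this form and under (2.1).

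**PROPOSITION 2.2.** *Assume* (2.1) *and $\gamma_n\to-\infty$. Put $p_n=\sigma^2n/(2vk_n^{2H}\beta_n^n)$, and suppose that $p_n/(1+p_n)\to\theta\in[0,1]$. Then, with $N_1,N_2$ independent and standard normal,*

$$\frac1{1+p_n}\Big(\frac{k_n^{1/2-H}\hat\tau_n}{\sqrt{2v}},\ \frac{k_n\beta_n^n}2(\hat b_n-\beta_n)\Big)\xrightarrow{d}\big((1-\theta)N_1N_2-\theta\big)\big(|N_1|^{-1},\ N_1^{-2}\big).$$

## 3. Proofs

We usually drop the index $n$ from $\beta_n,\gamma_n,k_n,\rho_n$ and $q_n$. The letters $C$ and $c$ denote positive constants that do not depend on $n$, and $\Delta$ is the difference operator. All arguments apply along subsequences.

Put $A_n=\sum_{t=1}^n(\Delta X_t)^2$. Expanding squares gives the two identities

$$2\beta S_n(\hat b_n-\beta)=X_n^2-X_0^2+(1-\beta^2)S_n-\sum_{t=1}^n\varepsilon_t^2, \tag{3.1}$$

$$2S_n(\hat b_n-1)=X_n^2-X_0^2-A_n . \tag{3.2}$$

### 3.1. Proof of Proposition 2.1

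**LEMMA 3.1.** *Let $\varepsilon\in\mathrm{FN}(H)$ and $m\ge1$. Let $\phi$ be a real sequence with $\|\phi\|_1\le Km$ and $\|\Delta\phi\|_1\le K$. Put $U=m^{-H}\sum_t\phi_t\varepsilon_t$ and $\Phi(x)=m^{-1}\sum_t\phi_te^{itx/m}$. Then $|\Phi(x)|\le CK(1\wedge|x|^{-1})$ for $|x|\le\pi m$, and*

$$EU^2=\frac1{2\pi}\int_{-\pi m}^{\pi m}|\Phi(x)|^2|x|^{1-2H}g(x/m)\,dx\le CK^2 .$$

*If $\phi$ and $m$ depend on $n$, with $K$ fixed, $m\to\infty$ and $EU^2\to\varsigma^2$, then $U\xrightarrow{d}N(0,\varsigma^2)$.*

PROOF. Summation by parts gives the bound on $\Phi$, and the substitution $\lambda=x/m$ gives the variance formula.

Write $m^HU=\sum_s\tilde\phi_s\xi_s$. Then $\|\tilde\phi\|_2=O(m^H)$ and $\|\Delta\tilde\phi\|_2\le K\sigma$. Following Ibragimov and Linnik [14], we telescope $\tilde\phi_s^2$ to obtain

$$\sup_s\tilde\phi_s^2\le2\|\tilde\phi\|_2\|\Delta\tilde\phi\|_2=o(m^{2H}).$$

Lindeberg's theorem now applies. □

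Assume (D1\*) and $n(1-\beta)\to\gamma\in\mathbb R$. Summation by parts gives

$$\frac{X_{[ns]}}{a_n}=\frac{\beta^{[ns]}X_0}{a_n}+Z^{(n)}_s-\int_0^{[ns]/n}n(1-\beta)\beta^{[ns]-1-[nt]}Z^{(n)}_t\,dt .$$

As a function of $t$, the kernel converges in $L^2[0,1]$ to $\gamma e^{-\gamma(s-t)}1_{t<s}$, uniformly in $s$. Since $\|Z^{(n)}\|_{L^2}=O_P(1)$, it follows that $\sup_s|X_{[ns]}/a_n-Z^{(n)}_{\gamma,s}|=o_P(1)$.

The map $(z,z_1)\mapsto(z_{\gamma,1},\int_0^1z_{\gamma,s}^2ds)$ is continuous on $L^2[0,1]\times\mathbb R$. Hence

$$\Big(\frac{X_n}{a_n},\ \frac{S_n}{na_n^2}\Big)\xrightarrow{d}\Big(Z_{\gamma,1},\ \int_0^1Z_{\gamma,s}^2ds\Big).$$

The last integral is almost surely positive. Substitution in (3.1) gives all three parts of Theorem 1.1.

Now let $\varepsilon\in\mathrm{FN}(H)$. Apply Lemma 3.1 with $m=n$ to linear combinations of indicators of intervals. By dominated convergence and the identity

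$$\int_{\mathbb R}|e^{itx}-1|^2|x|^{-1-2H}dx=\frac{2\pi|t|^{2H}}{\Gamma(2H+1)\sin\pi H}$$

(see [25], Section 7.2), the finite-dimensional distributions of $Z^{(n)}$ converge to those of $LB^H$.

Lemma 3.1 also gives $E(Z^{(n)}_s-Z^{(n)}_t)^2\le C(|s-t|+1/n)^{2H}$. Thus the mean square $L^2$-distance between $Z^{(n)}$ and its step approximation on a grid of mesh $1/M$ is at most $C(1/M+1/n)^{2H}$. The same bound holds for $LB^H$. Theorem 3.2 of [3] yields (D1\*). □

### 3.2. Proof of Theorem 2.2

Write $V=V(\beta)$ and $D=E(\Delta Y_t)^2=2V(1-\rho)$. As $\beta\uparrow1$, the quantity $k^2|1-\beta e^{-ix/k}|^2$ converges locally uniformly to $1+x^2$, and it is at least $c(1+x^2)$ on $|x|\le\pi k$. We have

$$\int_{\mathbb R}\frac{|x|^{1-2H}}{1+x^2}\,dx=\frac{\pi}{\sin\pi H},\qquad \Delta Y_t=\varepsilon_t-(1-\beta)Y_{t-1}.$$

Dominated convergence therefore gives, as $\beta\uparrow 1$,

$$V\sim vk^{2H},\qquad D\to\sigma^2,\qquad1-\rho\sim\frac{\sigma^2}{2vk^{2H}} . \tag{3.3}$$

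Since $\beta-1-\log\beta=O(k^{-2})=o(1-\rho)$, this also shows that $L(\beta)$ and $s(\beta)$ are continuous at one.

Write the spectral density of $Y/\sqrt V$ as $h_n(\lambda)=k\varphi_n(k\lambda)$, with $\varphi_n=0$ outside $[-\pi k,\pi k]$. The same estimates give

$$\varphi_n\le C\varphi,\qquad\frac{\varphi_n}{\varphi}\to1\ \text{locally uniformly},\qquad\text{where }\ \varphi(x)=\frac{\sin\pi H}\pi\,\frac{|x|^{1-2H}}{1+x^2} . \tag{3.4}$$

For the rest of this subsection, $\gamma=n/k\to\infty$. Put $\omega=\omega(\gamma)$ and $u=n\omega$. Then

$$u\ge ck\max(\gamma^{1/2},\gamma^{2H-1}),\qquad u^2\ge cnk,\qquad k+\sqrt n=o(u),\qquad u=o(n). \tag{3.5}$$

Let $y_t=Y_{t-1}/\sqrt V$ and $z_t=\Delta Y_t/\sqrt D$. Let $\Sigma$ be the covariance matrix of $(y_1,\dots,y_n)$, and let $\|\cdot\|$ denote the Hilbert–Schmidt norm.

The first lemma is a triangular-array version of the classical trichotomy at $H=3/4$; compare [5, 8, 12].

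**LEMMA 3.2.** *We have $2\|\Sigma\|^2\sim u^2$. If $\xi$ is Gaussian, then $u^{-1}\sum_{t=1}^n(y_t^2-1)\xrightarrow{d}R_H$.*

PROOF. For an even integrable function $h$ on $[-\pi,\pi]$, let $T(h)$ be the $n\times n$ matrix with entries $\int e^{i(s-t)\lambda}h(\lambda)d\lambda$. Then

$$\|T(h)\|^2=\iint h(\lambda)h(\mu)\Big|\sum_{t=1}^ne^{it(\lambda-\mu)}\Big|^2d\lambda\,d\mu .$$

This formula and Parseval's identity give

$$\|T(h)\|\le\|T(\tilde h)\|\ \text{ if }|h|\le\tilde h,\qquad\|T(h)\|^2\le2\pi n\int h^2 . \tag{3.6}$$

*The norm for $H<3/4$.* By (3.4), $\varphi_n\to\varphi$ in $L^1$ and in $L^2$. Let $r(t)=\int e^{itx}\varphi(x)dx$. A beta integral gives $\int r^2=2\pi\int\varphi^2=c_H^2/2$. By (3.6),

$$\limsup\|\Sigma\|^2/(nk)\le c_H^2/2 .$$

Convergence in $L^1$ gives $\sup_{s,t}|\Sigma_{st}-r((s-t)/k)|\to0$. Retaining only the entries with $|s-t|\le Mk$, we obtain

$$\liminf\|\Sigma\|^2/(nk)\ge\int_{-M}^Mr^2 .$$

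Let $M\to\infty$, and note that $u^2=c_H^2nk$.

*The norm for $H\ge3/4$.* Fix $\delta\in(0,1)$, and put

$$\varphi^\delta(x)=\frac{\sin\pi H}{\pi}|x|^{1-2H}1_{|x|\le\delta},\qquad r_\delta(t)=\int e^{itx}\varphi^\delta(x)dx .$$

Let $\Sigma_\delta$ be the $n\times n$ matrix with entries $r_\delta((s-t)/k)$. For large $n$, (3.4) gives $|\varphi_n-\varphi^\delta|\le2\delta^2\varphi^\delta+C\varphi1_{|x|>\delta}$. By (3.6),

$$\|\Sigma-\Sigma_\delta\|\le2\delta^2\|\Sigma_\delta\|+C_\delta\sqrt{nk}=2\delta^2\|\Sigma_\delta\|+o(u). \tag{3.7}$$

The function $r_\delta$ is bounded. As $t\to\infty$,

$$r_\delta(t)=\frac{2\sin\pi H}\pi\,t^{2H-2}\int_0^{\delta t}x^{1-2H}\cos x\,dx\sim\frac{t^{2H-2}}{\Gamma(2H-1)} .$$

For $H=3/4$, it follows that

$$\|\Sigma_\delta\|^2=\sum_{|j|<n}(n-|j|)r_\delta(j/k)^2\sim\frac2\pi nk\log\gamma=\frac{u^2}2 .$$

For $H>3/4$, the step kernel $\omega^{-1}r_\delta((\lceil ns\rceil-\lceil nt\rceil)/k)$ on $[0,1]^2$ converges almost everywhere to the kernel that defines $R_H$. It is dominated by $C_\delta|s-t|^{2H-2}$, so it also converges in $L^2$. Its $L^2$-norm equals $\|\Sigma_\delta\|/u$, which therefore tends to $2^{-1/2}$.

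Letting $\delta\downarrow0$ in (3.7) proves the first assertion in both cases. For $H>3/4$, it also shows that $\omega^{-1}\Sigma_{\lceil ns\rceil,\lceil nt\rceil}$ converges in $L^2([0,1]^2)$ to the kernel of $R_H$.

*The limit law.* In the Gaussian case, $\sum_t(y_t^2-1)$ has the law of $\sum_i\lambda_i(\zeta_i^2-1)$, where the $\lambda_i$ are the eigenvalues of $\Sigma$ and the $\zeta_i$ are i.i.d. standard normal.

This is also the law of the double Wiener–Itô integral of $n\Sigma_{\lceil ns\rceil,\lceil nt\rceil}$, because that kernel has the same nonzero eigenvalues. The kernel convergence just proved settles the case $H>3/4$.

Let $H\le3/4$. For a unit vector $x\in\mathbb R^n$, the function $|\sum_tx_te^{it\lambda}|^2$ is bounded by $n$ and has integral $2\pi$. Hence, by (3.4),

$$\max_i\lambda_i\le n\int_{|\lambda|\le1/n}h_n+2\pi\sup_{|\lambda|>1/n}h_n\le Ck(1+\gamma^{2H-1})=o(u).$$

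Lyapunov's theorem completes the proof. □

To remove the Gaussian assumption we use an invariance principle. For a multilinear polynomial $\sum_Ac_A\prod_{s\in A}x_s$, the *influence* of $x_s$ is $\sum_{A\ni s}c_A^2$.

**LEMMA 3.3.** *Let $G_n$ be multilinear polynomials of degree at most two in countably many variables, with no constant term. Suppose that their sums of squared coefficients are bounded and that their maximal influences tend to zero. If $G_n(\zeta)$ converges in distribution for an i.i.d. standard normal sequence $\zeta$, then $G_n(\xi)$ has the same limit.*

PROOF. Theorem 2.1 of Mossel, O'Donnell and Oleszkiewicz [21] states the following. Take finitely many independent standardized variables with third absolute moments at most $\mu_3$, and a multilinear polynomial of degree $d$ with variance one and influences at most $\tau$. Then the Kolmogorov distance to its Gaussian version is $O(d\mu_3^{1/3}\tau^{1/(8d)})$.

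This proves the lemma for bounded $\xi_0$. Indeed, $L^2$-approximation reduces the claim to finitely many variables, and subsequences along which the variance tends to zero are trivial.

In general, let $\xi^K_s$ be the standardized version of $\xi_s1_{|\xi_s|\le K}$. Then $\varrho_K=E\xi_0\xi_0^K\to1$ as $K\to\infty$. By orthogonality,

$$E\big(G_n(\xi)-G_n(\xi^K)\big)^2=2\sum_Ac_{n,A}^2\big(1-\varrho_K^{|A|}\big)\le C(1-\varrho_K),$$

uniformly in $n$. □

The next lemma is the main step. Under (M2), the average $\bar\xi_n$ defined in it can be much larger than $\omega$. However, it enters both expansions with the same coefficient and will cancel. For a fixed short-memory process, such a cancellation goes back to Anderson and Walker [2].

**LEMMA 3.4.** *Let $N_n=Y_n/\sqrt V$ and $\bar\xi_n=n^{-1}\sum_{s=1}^n(\xi_s^2-1)$. There are random variables $R_n$ such that $(N_n,R_n)\xrightarrow{d}(N,R_H)$ and*

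$$\frac1n\sum_{t=1}^ny_t^2=1+\bar\xi_n+\omega R_n+o_P(\omega),\qquad\frac1n\sum_{t=1}^nz_t^2=1+\bar\xi_n+o_P(\omega).$$

PROOF. Write $y_t=\sum_j\nu_j\xi_{t-j}$ and $z_t=\sum_j\nu'_j\xi_{t-j}$, so that $\|\nu\|_2=\|\nu'\|_2=1$. Let $\Lambda=(\nu_{t-s})_{1\le t\le n,\,s\in\mathbb Z}$ and $M=\Lambda^\top\Lambda$. Then

$$\Lambda\Lambda^\top=\Sigma,\qquad\|M\|=\|\Sigma\|,\qquad0\le M_{ss}\le1,\qquad\sum_sM_{ss}=n .$$

We decompose

$$\sum_{t=1}^n(y_t^2-1)=\sum_{r\ne s}M_{rs}\xi_r\xi_s+\sum_sM_{ss}(\xi_s^2-1). \tag{3.8}$$

The first series converges in $L^2$ and has variance at most $2\|\Sigma\|^2$. The second converges in $L^1$. We denote the first series by $uR_n$. The same decomposition applies to $z$.

*Step 1: the off-diagonal part for $z$.* The spectral density of $z$ is at most $C|\lambda|^{1-2H}\min(1,k^2\lambda^2)$. Choose $a\in(0,1)$ with $a>4H-3$. The square of the density is at most $Ck^a|\lambda|^{2-4H+a}$, which is integrable. By (3.6) and (3.5), the off-diagonal part has variance $O(nk^a)=o(u^2)$.

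*Step 2: the diagonal parts.* We show that both diagonal parts equal $n\bar\xi_n+o_P(u)$. Under (M4), they and $n\bar\xi_n$ have variance $O(n)=o(u^2)$, which suffices.

Assume (M2). For a sequence $x=(x_j)_{j\ge0}$, put $\|x\|_*^2=\sum_j(j\wedge n)x_j^2$. We claim that

$$\|\nu\|_*^2+\|\nu'\|_*^2=O(u). \tag{3.9}$$

Shifting $x$ by $l$ places increases $\|x\|_*$ by at most $(l\wedge n)^{1/2}\|x\|_2\le(ln)^{1/4}\|x\|_2$. Hence

$$\|\alpha*x\|_*\le C\|x\|_*+Cn^{1/4}\|x\|_2 . \tag{3.10}$$

Let $b_j$ be the Taylor coefficients of $(1-x)^{1/2-H}$, and let $\bar b_j$ be their partial sums. Then $|b_j|\le C(1+j)^{H-3/2}$ and $|\bar b_j|\le C(1+j)^{H-1/2}$. The moving average coefficients of $Y$ are $\alpha*c^0$, where

$$c^0_j=\sum_{i=0}^jb_i\beta^{j-i}.$$

Applying (3.3) with the trivial filter $\alpha$ gives $\|c^0\|_2^2\le Ck^{2H}$.

Let $j>k$ and $m=[j/2]$. The terms of $c_j^0$ with $i>m$ contribute at most $Ckj^{H-3/2}$. The remaining terms sum to

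$$\bar b_m\beta^{j-m}-(1-\beta)\sum_{i<m}\bar b_i\beta^{j-i-1},$$

whose modulus is at most

$$Ce^{-j/(2k)}\big(j^{H-1/2}+k^{-1}j^{H+1/2}\big)\le Ckj^{H-3/2}.$$

Therefore, by (3.5),

$$\|c^0\|_*^2\le Ck^{2H+1}+Ck^2\sum_{j>k}(j\wedge n)j^{2H-3}\le Ck^{2H+1}(\log\gamma+\gamma^{2H-1})\le Ck^{2H}u .$$

With (3.10) and (3.3), this gives $\|\nu\|_*^2=O(u)$.

Similarly, $\|b\|_*^2\le C(\log n+n^{2H-1})=O(u)$, so $\|\psi\|_*^2=O(u)$ by (3.10). Since $\sqrt D\,\nu'=\psi-(1-\beta)\sqrt V\,\nu$ and $(1-\beta)\sqrt V\to0$, claim (3.9) follows.

Now put

$$d_s=M_{ss}-1_{[1,n]}(s)=\sum_j\nu_j^2\big(1_{[1,n]}(s+j)-1_{[1,n]}(s)\big).$$

Then $|d_s|\le1$ and $\sum_s|d_s|\le2\|\nu\|_*^2=O(u)$.

Split $\xi_s^2-1$ into its centered truncation at level $K$ and a remainder. The contribution of the truncation to $\sum_sd_s(\xi_s^2-1)$ has variance $O(K^2u)=o(u^2)$. The contribution of the remainder has $L^1$-norm at most $Cu\,E[|\xi_0^2-1|1_{|\xi_0^2-1|>K}]$. Letting $n\to\infty$ and then $K\to\infty$ gives $\sum_sd_s(\xi_s^2-1)=o_P(u)$. The same argument applies to $\nu'$.

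*Step 3: joint convergence for Gaussian $\xi$.* By Step 2 and Lemma 3.2,

$$R_n=u^{-1}\sum_t(y_t^2-1)+o_P(1)\xrightarrow{d}R_H .$$

Write $y_t=r_tN_n+\tilde y_t$, where $r_t=Ey_tN_n$ and $\tilde y$ is independent of $N_n$. The $r_t$ are the autocorrelations of $Y$ at lags $1,\dots,n$. Each occurs at least $2n$ times in the covariance matrix of $(y_1,\dots,y_{2n})$. Lemma 3.2, with $2n$ in place of $n$, therefore gives

$$|r|^2:=\sum_tr_t^2=O(u^2/n)=o(u).$$

Next,

$$\sum_t(y_t^2-1)=\sum_t(\tilde y_t^2-E\tilde y_t^2)+2N_n\sum_tr_t\tilde y_t+(N_n^2-1)|r|^2 .$$

The variance of $\sum_tr_t\tilde y_t$ is at most $\|\Sigma\|\,|r|^2=o(u^2)$. Thus $R_n$ differs by $o_P(1)$ from a variable independent of $N_n$, and the joint convergence follows.

*Step 4: general $\xi$.* Every linear combination of $N_n$ and $R_n$ is a multilinear polynomial of degree at most two with bounded variance. Its influences tend to zero, because

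$$\sup_j\nu_j^2\le2\|\Delta\nu\|_2=2\sqrt{D/V}\to0,\qquad\sum_rM_{rs}^2=(\Lambda^\top\Sigma\Lambda)_{ss}\le\|\Sigma\|M_{ss}=O(u)=o(u^2).$$

Lemma 3.3 and the Cramér–Wold device finish the proof. □

PROOF OF THEOREM 2.2(i). We have $X_t=Y_t+\beta^t(X_0-Y_0)$ and $X_0-Y_0=O_P(k^H)$. Also,

$$E\sum_t\beta^{t-1}|Y_{t-1}|\le Ck^{1+H},\qquad E\sum_t\beta^{t-1}|\Delta Y_t|\le Ck .$$

Expanding the squares gives

$$S_n=V\sum_ty_t^2+O_P(kV),\qquad A_n=D\sum_tz_t^2+O_P(k^H+k^{2H-1}).$$

Since $k=o(u)$, Lemma 3.4 yields

$$\frac{S_n}{nV}=1+\bar\xi_n+\omega R_n+o_P(\omega),\qquad\frac{A_n}{nD}=1+\bar\xi_n+o_P(\omega),\qquad\frac{X_n^2}V=N_n^2+o_P(1). \tag{3.11}$$

By (3.2) and the relation $2(1-\rho)=D/V$,

$$2S_n(\hat b_n-\rho)=X_n^2-X_0^2+nD\Big(\frac{S_n}{nV}-\frac{A_n}{nD}\Big).$$

The term $\bar\xi_n$ cancels in the last bracket. Moreover $q=nD\omega/V$, $X_0^2=o_P(V)$ and $S_n/(nV)\to1$ in probability. Hence

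$$2n(\hat b_n-\rho)=N_n^2+qR_n+o_P(1+q). \tag{3.12}$$

Together with (3.3), this proves (i). □

PROOF OF THEOREM 2.2(ii). Under (M4), $\bar\xi_n=o_P(\omega)$. Put $\mu=n(\rho-\beta)$ and

$$q'=\mu\omega+q=n\omega(2-\beta-\rho).$$

Then $|\mu|\omega\le q'$ and $q\le2q'$. Also $q'\ge n(1-\beta)\omega\sim\gamma\omega\to\infty$. By (3.11) and (3.12),

$$\begin{aligned}\sqrt{n/V}\,\hat\tau_n&=\Big(\frac{S_n}{nV}\Big)^{1/2}n(\hat b_n-\beta)\\&=\big(1+\tfrac12\omega R_n+o_P(\omega)\big)\big(\mu+\tfrac12N_n^2+\tfrac12qR_n+o_P(1+q)\big)\\&=\mu+\tfrac12q'\big(R_n+o_P(1)\big).\end{aligned} \tag{3.13}$$

This is the assertion. □

### 3.3. Proof of Proposition 2.2

We use the forward and backward sums of Anderson [1], as in [23]. Put

$$U_n=X_0+\sum_{s=1}^n\beta^{-s}\varepsilon_s,\qquad U_n'=\sum_{s=1}^n\beta^{s-n}\varepsilon_s,\qquad \tilde U_t=\sum_{s=t+1}^n\beta^{t-s}\varepsilon_s .$$

Then $X_t=\beta^tU_n-\tilde U_t$. By Lemma 3.1 with $m=k$, we have $E\tilde U_t^2\le Ck^{2H}$ uniformly in $t$.

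The transforms $\Phi$ of the weights in $U_n-X_0$ and in $U_n'$ are, pointwise in $x$,

$$(1-ix)^{-1}+o(1)\qquad\text{and}\qquad e^{i|\gamma|x}\{(1+ix)^{-1}+o(1)\}.$$

By dominated convergence, both variances are asymptotic to $vk^{2H}$. By dominated convergence and the Riemann–Lebesgue lemma, the covariance is $o(k^{2H})$. Lemma 3.1 thus gives

$$(vk^{2H})^{-1/2}(U_n,U_n')\xrightarrow{d}(N_1,N_2).$$

Interchanging the order of summation shows that $(\beta^2-1)\sum_{t<n}\beta^t\tilde U_t=\beta^nU_n'-(U_n-X_0)$. Therefore

$$X_n^2-(\beta^2-1)S_n=2\beta^nU_nU_n'-U_n^2+2U_nX_0-(\beta^2-1)\sum_{t<n}\tilde U_t^2 .$$

The last three terms are $O_P(|\gamma|k^{2H})=o_P(\beta^nk^{2H})$. Since $X_n=\beta^nU_n$, we obtain

$$(P_n,Q_n):=\Big(\frac{X_n^2-(\beta^2-1)S_n}{2vk^{2H}\beta^n},\ \frac{(\beta^2-1)S_n}{vk^{2H}\beta^{2n}}\Big)\xrightarrow{d}(N_1N_2,\ N_1^2). \tag{3.14}$$

By ergodicity, $n^{-1}\sum_t\varepsilon_t^2\to\sigma^2$. As $\beta^2-1\sim2/k$, identity (3.1) gives

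$$\Big(\frac{k^{1/2-H}\hat\tau_n}{\sqrt{2v}},\ \frac{k\beta^n}2(\hat b_n-\beta)\Big)=\big(P_n-p_n+o_P(1+p_n)\big)\big(Q_n^{-1/2},\ Q_n^{-1}\big). \tag{3.15}$$

The proposition follows from (3.14) and (3.15). □

### 3.4. Proofs of Theorem 2.1 and Corollary 2.2

We first transfer the preceding results to continuous time. The limit of $R^*_\gamma$ alone is of the kind studied in [5, 13]; we need the joint statements.

**LEMMA 3.5.** (i) *As $\gamma\to\infty$,*

$$(J^*_\gamma,R^*_\gamma):=\Big(\frac{\gamma^{2H}J_\gamma}w,\ \frac{\gamma^{2H}I_\gamma/w-1}{\omega(\gamma)}\Big)\xrightarrow{d}(N^2,R_H).$$

(ii) *As $\gamma\to-\infty$,*

$$(P^*_\gamma,Q^*_\gamma):=\frac{|\gamma|^{2H}}w\Big(e^{\gamma}\big(\tfrac12J_\gamma+\gamma I_\gamma\big),\ 2|\gamma|e^{2\gamma}I_\gamma\Big)\xrightarrow{d}(N_1N_2,N_1^2).$$

PROOF. Take any Gaussian $\varepsilon\in\mathrm{FN}(H)$, with $X_0=0$ and $\beta=e^{-\gamma/n}$. For fixed $\gamma>1$, Section 3.1 and (3.3) give

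$$\Big(\frac{X_n^2}V,\ \frac{S_n/(nV)-1}{\omega(\gamma)}\Big)\xrightarrow{d}(J^*_\gamma,R^*_\gamma),\qquad n\to\infty .$$

Given $\gamma_m\to\infty$, choose increasing $n_m\ge m\gamma_m$ such that the two sides are within Prokhorov distance $1/m$ when $(n,\gamma)=(n_m,\gamma_m)$. Along this sequence $k\to\infty$ and $\gamma\to\infty$. By (3.11), the left side then converges to $(N^2,R_H)$, and (i) follows.

For fixed $\gamma<0$, Section 3.1 gives $(P_n,Q_n)\xrightarrow{d}(P^*_\gamma,Q^*_\gamma)$. The same diagonal argument, now with (3.14), proves (ii). □

PROOF OF THEOREM 2.1. Put $T_1=L(\beta)F_nI_{\gamma_n}^{-1/2}$ and $T_2=F_n/I_{\gamma_n}$. It suffices to show that every subsequence has a further subsequence along which the assertions hold. We may therefore assume that $\gamma_n$ converges in $[-\infty,\infty]$, and that $\kappa_n$, $q_n$ and $p_n$ converge in $[0,\infty]$ whenever they are used.

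In each case we apply the same increasing affine maps to the coordinates of the statistic and of $(T_1,T_2)$. This does not change $d_K$. We show that the two resulting sequences have a common limit with continuous marginal distributions. Pólya's theorem then gives $d_K\to0$.

*Case 1: $\gamma_n\to\gamma\in\mathbb R$.* Let $\theta=\lim\kappa_n/(1+\kappa_n)$, and put

$$F^\theta=(1-\theta)\big(\tfrac12J_\gamma+\gamma I_\gamma\big)-\tfrac12\theta .$$

By Proposition 2.1 and ergodicity, the vector of statistics divided by $1+\kappa_n$ converges to $F^\theta(LI_\gamma^{-1/2},I_\gamma^{-1})$. So does $(T_1,T_2)/(1+\kappa_n)$, by the continuity of $L(\cdot)$ and $s(\cdot)$ at one and the pathwise continuity of $B^H_\gamma$ in $\gamma$.

It remains to exclude atoms. By the spectral representation of $B^H$, the Gaussian vector $(B^H_{\gamma,1/2},B^H_{\gamma,1})$ is nondegenerate. Write $B^H_\gamma=\zeta\phi+\tilde B$, where $\zeta=B^H_{\gamma,1}$, the function $\phi$ is deterministic and continuous with $\phi(1)=1$, and $\tilde B$ is independent of $\zeta$. Almost surely, $\tilde B$ is continuous, vanishes at one and is not identically zero.

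Conditionally on $\tilde B$, therefore, $I_\gamma$ is a quadratic polynomial in $\zeta$ with no real root. The polynomial $(1-\theta)\zeta^2-\theta$ is either a nonzero constant or a quadratic with a real root, so it is not a multiple of $I_\gamma$. Hence $F^\theta-xI_\gamma$ is a nonzero polynomial in $\zeta$ for every real $x$.

The same is true of $(F^\theta)^2-x^2I_\gamma$, because $I_\gamma$ is not the square of a real polynomial. Since $\zeta$ has a density, neither marginal has an atom.

*Case 2: $\gamma_n\to\infty$.* With $\mu=n(\rho-\beta)$ as before, put

$$\eta_n=\gamma-\mu=n(\beta-\rho-\log\beta)\sim n(1-\rho).$$

The definition of $s(\beta)$ says exactly that $\kappa_n=2w\gamma^{-2H}\eta_n$. Hence

$$T_2-\mu=\eta_n+\frac{J^*_\gamma-2\eta_n}{2(1+\omega R^*_\gamma)}=\frac{J^*_\gamma+2\eta_n\omega R^*_\gamma}{2(1+\omega R^*_\gamma)} .$$

Since $2\eta_n\omega\sim q$, we obtain

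$$2(T_2-\mu)=J^*_\gamma+qR^*_\gamma+o_P(1+q).$$

This is the expansion (3.12), with $(J^*_\gamma,R^*_\gamma)$ in place of $(N_n^2,R_n)$. By Lemmas 3.4 and 3.5, both $2(T_2-\mu)/(1+q)$ and $2\{n(\hat b_n-\beta)-\mu\}/(1+q)$ converge to $(1-\theta)N^2+\theta R_H$, where $\theta=\lim q/(1+q)$. This law is continuous, which proves (i) in this case.

The definition of $L(\beta)$ gives

$$n^HV^{-1/2}T_1=(1+\omega R^*_\gamma)^{1/2}T_2 .$$

The calculation in (3.13) shows that the right side equals $\mu+\frac12q'(R^*_\gamma+o_P(1))$. Under (M4), comparison with (3.13) gives the common joint limit $(R_H,(1-\theta)N^2+\theta R_H)$, and (ii) follows.

*Case 3: $\gamma_n\to-\infty$.* Here $\kappa_n=2w|\gamma|^{-2H}e^{|\gamma|}p_n$. Direct substitution gives

$$\Big(\frac{|\gamma|^{H-1/2}}{\sqrt{2v}}\,T_1,\ \frac{e^{|\gamma|}}{2|\gamma|}\,T_2\Big)=(P^*_\gamma-p_n)\big((Q^*_\gamma)^{-1/2},\ (Q^*_\gamma)^{-1}\big).$$

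The same scaling, applied to $(n^{1/2-H}\hat\tau_n,\ n(\hat b_n-\beta))$, gives the left side of (3.15). After division by $1+p_n$, both vectors converge to the limit in Proposition 2.2, by (3.14) and Lemma 3.5. Its marginals are continuous: for $\theta<1$, condition on $N_1$; for $\theta=1$, this is immediate. □

PROOF OF COROLLARY 2.2. We again pass to subsequences. The approximation in the corollary is $T_2$ with $\kappa_n$ replaced by zero.

In Cases 1 and 3, the assumption $H>1/2$ implies $\kappa_n\to0$ and $p_n\to0$, respectively. The replacement does not change the limit, so the distance tends to zero. The growth condition on $\gamma_n$ also holds in these cases.

In Case 2, Lemma 3.5 gives $J_\gamma/(2I_\gamma)\xrightarrow{d}N^2/2$. By (3.12) and $q=o(\eta_n)$,

$$n(\hat b_n-\beta)-\gamma=\tfrac12N_n^2-\eta_n+o_P(1+\eta_n).$$

The distance therefore tends to zero if and only if $\eta_n\to0$. Finally, (3.3) gives $\eta_n\sim(\sigma^2/2v)\,n^{1-2H}\gamma_n^{2H}$. □

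## 4. Conclusion

For linear fractional noise, we have determined the asymptotic law of the least squares estimator along every sequence of roots tending to one. A single fractional Ornstein–Uhlenbeck functional interpolates between all the limits, once the contribution of the squared increments is retained and calibrated through $s(\beta)$. Under long memory, the mildly stationary range splits into two phases, and the limit in the phase nearer to the unit root is chi-square.

The results have three limitations. For unbounded $\gamma_n$ they concern the class $\mathrm{FN}(H)$, rather than the general domains of attraction covered by Theorem 1.1 and Proposition 2.1. They give no rate for the Kolmogorov distance. The approximation also depends on the spectral density of the noise, so its use for inference would require an analysis of the effect of estimating $H$ and $s(\beta)$.

## REFERENCES

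[1] Anderson, T. W. (1959). On asymptotic distributions of estimates of parameters of stochastic difference equations. *Ann. Math. Statist.* **30** 676–687.

[2] Anderson, T. W. and Walker, A. M. (1964). On the asymptotic distribution of the autocorrelations of a sample from a linear stochastic process. *Ann. Math. Statist.* **35** 1296–1303.

[3] Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley, New York.

[4] Buchmann, B. and Chan, N. H. (2007). Asymptotic theory of least squares estimators for nearly unstable processes under strong dependence. *Ann. Statist.* **35** 2001–2017.

[5] Buchmann, B. and Chan, N. H. (2009). Integrated functionals of normal and fractional processes. *Ann. Appl. Probab.* **19** 49–70.

[6] Buchmann, B. and Chan, N. H. (2013). Unified asymptotic theory for nearly unstable AR($p$) processes. *Stochastic Process. Appl.* **123** 952–985.

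[7] Chan, N. H. and Wei, C. Z. (1987). Asymptotic inference for nearly nonstationary AR(1) processes. *Ann. Statist.* **15** 1050–1063.

[8] Dobrushin, R. L. and Major, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. *Z. Wahrsch. Verw. Gebiete* **50** 27–52.

[9] Duffy, J. A. and Kasparis, I. (2021). Estimation and inference in the presence of fractional $d=1/2$ and weakly nonstationary processes. *Ann. Statist.* **49** 1195–1217.

[10] Giraitis, L. and Phillips, P. C. B. (2006). Uniform limit theory for stationary autoregression. *J. Time Ser. Anal.* **27** 51–60.

[11] Giraitis, L. and Phillips, P. C. B. (2012). Mean and autocovariance function estimation near the boundary of stationarity. *J. Econometrics* **169** 166–178.

[12] Hosking, J. R. M. (1996). Asymptotic distributions of the sample mean, autocovariances, and autocorrelations of long-memory time series. *J. Econometrics* **73** 261–284.

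[13] Hu, Y., Nualart, D. and Zhou, H. (2019). Parameter estimation for fractional Ornstein–Uhlenbeck processes of general Hurst parameter. *Stat. Inference Stoch. Process.* **22** 111–142.

[14] Ibragimov, I. A. and Linnik, Yu. V. (1971). *Independent and Stationary Sequences of Random Variables*. Wolters-Noordhoff, Groningen.

[15] Johansen, S. and Nielsen, M. Ø. (2012). A necessary moment condition for the fractional functional central limit theorem. *Econometric Theory* **28** 671–679.

[16] Kasparis, I. (2026). Conventional inference under nonstationary heavy tailed fractional processes & arrays. arXiv:2610.25237.

[17] Lui, Y. L., Xiao, W. and Yu, J. (2021). Mildly explosive autoregression with anti-persistent errors. *Oxford Bull. Econom. Statist.* **83** 518–539.

[18] Magdalinos, T. (2012). Mildly explosive autoregression under weak and strong dependence. *J. Econometrics* **169** 179–187.

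[19] Magdalinos, T. and Petrova, K. (2025). Uniform inference with general autoregressive processes. Staff Report 1151, Federal Reserve Bank of New York.

[20] Mikusheva, A. (2007). Uniform inference in autoregressive models. *Econometrica* **75** 1411–1452.

[21] Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: Invariance and optimality. *Ann. of Math.* **171** 295–341.

[22] Phillips, P. C. B. (1987). Towards a unified asymptotic theory for autoregression. *Biometrika* **74** 535–547.

[23] Phillips, P. C. B. and Magdalinos, T. (2007). Limit theory for moderate deviations from a unit root. *J. Econometrics* **136** 115–130.

[24] Phillips, P. C. B. and Magdalinos, T. (2007). Limit theory for moderate deviations from a unit root under weak dependence. In *The Refinement of Econometric Estimation and Test Procedures* 123–162. Cambridge Univ. Press.

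[25] Samorodnitsky, G. and Taqqu, M. S. (1994). *Stable Non-Gaussian Random Processes*. Chapman and Hall, New York.

[26] Toward a uniform asymptotic theory for mildly explosive autoregression (2025). *Econometric Theory*, First View, 1–24.

[27] Wang, X., Xiao, W. and Yu, J. (2023). Asymptotic properties of the least squares estimator in local to unity processes with fractional Gaussian noise. *Advances in Econometrics* **45A** 73–95.
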